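# A short proof of the Arici–Rennie theorem on Cuntz–Pimsner algebras and mapping cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arici and Rennie showed that an explicit operator with Atiyah–Patodi–Singer (APS) boundary conditions identifies the mapping cone sequence of $A\subset O_E$ with Pimsner's exact sequence. We give a short proof that uses no index theorem and no universal coefficient theorem. Up to Bott periodicity, the APS class is the class of an extension whose middle term is $KK$-contractible. The proof removes the bootstrap hypothesis and answers two questions of Arici and Rennie.

## 1. Introduction

Let $O$ be the Cuntz–Pimsner algebra of a bimodule $E$ over $A$, and let $M$ be the mapping cone of $A\subset O$. By Pimsner [Pi] and Cuntz–Skandalis [CuS], the mapping cone sequence and Pimsner's sequence are abstractly isomorphic. The problem is to show that a particular unbounded cycle implements an isomorphism.

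**Previous results.** Building on Rennie–Robertson–Sims [RRS1], Goffeng, Mesland and Rennie [GMR] constructed an unbounded representative $D$ of the defining extension of $O$. The APS construction of Carey, Phillips and Rennie [CPR] lifts it to a class $[\hat D]\in KK(M,A)$. A lift need not be invertible in general: for the Cuntz algebra $O_2$, the zero class is a lift.

Arici and Rennie consider a separable nuclear $A$ and a full bi-Hilbertian bimodule $E$ with injective left action and finite right Watatani index. They impose two further assumptions, which serve to construct $D$. Their main theorem [AR, Theorem 6.2] says:

* the product with $[\hat D]$ is an isomorphism $K_*(M)\to K_*(A)$ that intertwines the two $K$-theory sequences;
* if $A$ is in the bootstrap class, then $[\hat D]$ is a $KK$-equivalence that intertwines the $KK$-theory sequences.

Their proof represents $K_0(M)$ by partial isometries. It splits these into finitely many homogeneous pieces, so that the noncommutative APS index theorem [CPR, Theorem 5.1] applies, and computes the indices of the pieces. It reaches $K_1$ by carrying the whole construction over to suspended bimodules, and ends with the universal coefficient theorem. I know of no other proof. The later application in [RRS2, §4] also states invertibility under the bootstrap hypothesis.

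**What is new.** We use none of those steps. Let $N$ be the mapping cone of the inclusion of $A$ in the Toeplitz algebra. It is $KK$-contractible, and it is an extension of $M$ by the suspended compact operators. We show that $[\hat D]$ is the class of this extension, up to Morita equivalence and Bott periodicity. The key point is that, after one integration by parts, *the APS boundary condition gives the positivity condition for a Kasparov product*. Invertibility and commutativity then follow formally, in both degrees and both variables at once.

The result is also stronger, since $A$ need not be nuclear or in the bootstrap class. The proof uses no lemma of [AR]. Its inputs are textbook $KK$-theory and the theorem of Pimsner that defines his exact sequence.

## 2. The theorem

All algebras are separable. We write Kasparov products by juxtaposition, from left to right. Put
$$\Sigma B=C_0((0,\infty),B),\qquad CB=C_0([0,\infty),B).$$
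We also use $\Sigma$ for the suspension of Hilbert modules and of $KK$-classes.

### The algebras

Let $E$ be a full, countably generated right Hilbert $A$-module with an injective, nondegenerate left action of $A$ by compact operators. The bimodules of [AR] are of this kind, because finite right index forces the left action to be compact [KPW, Theorem 2.22].

Let $F=\bigoplus_{n\ge0}E^{\otimes n}$ be the Fock module and $\mathcal K=\mathcal K(F)$. Let $\mathcal T$ be the C\*-algebra generated by the creation operators $T_e$, $e\in E$, and let $\alpha:A\to\mathcal T$ be the left action. The defining extension is
$$0\to\mathcal K\xrightarrow{\ k\ }\mathcal T\xrightarrow{\ \pi\ }O\to0. \tag{1}$$
Put $S_e=\pi(T_e)$. The map $\iota=\pi\circ\alpha$ is injective, and we use it to regard $A$ as a subalgebra of $O$. The mapping cone $M=\{f\in CO: f(0)\in A\}$ fits into the extension
$$0\to\Sigma O\xrightarrow{\ j\ }M\xrightarrow{\ \mathrm{ev}\ }A\to0. \tag{2}$$

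### The cycle $D$

As in the statement of [AR, Theorem 6.2], an unbounded representative of (1) is given. We allow any odd unbounded Kasparov $(O,A)$-module $(\Xi,\rho,D)$ with the following two properties.

**(a)** $\Xi=\bigoplus_{\lambda\in\Lambda}\Xi_\lambda$ for a closed discrete set $\Lambda\subset\mathbb R$. The operator $D$ equals $\lambda$ on $\Xi_\lambda$, and each $\Xi_\lambda$ is invariant under $\rho(A)$.

**(b)** $\bigoplus_{\lambda\ge0}\Xi_\lambda=F$, with $\rho(S_e)|_F=T_e$ and $\rho(a)|_F=\alpha(a)$.

The cycle of [GMR] and [AR] has these properties by construction. There $\Xi$ is a completion of $O$, the representation $\rho$ is left multiplication, and $F$ is embedded by $\mu\mapsto S_\mu$. The operator $D$ has discrete spectrum and is scalar on each summand of a decomposition of $\Xi$ into $A$-bimodules. It is nonnegative exactly on the summands that make up $F$.

Let $Q$ be the projection onto $F$, and put $\chi(t)=t(1+t^2)^{-1/2}$. The difference $(2Q-1)-\chi(D)$ is a $C_0$-function of $D$. Hence $(\Xi,\rho,2Q-1)$ is a Kasparov module with the same class as $D$. We call this class $[\mathrm{ext}]\in KK^1(O,A)$.

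The completely positive contraction $s(b)=Q\rho(b)|_F$ is therefore multiplicative modulo $\mathcal K$. By (b) it sends $S_e$ to $T_e$. So it takes values in $\mathcal T$, and
$$\pi\circ s=\mathrm{id}_O,\qquad s|_A=\alpha. \tag{3}$$
In particular (1) is semisplit, and $[\mathrm{ext}]$ represents it.

### The lift $\hat D$

Let $H=L^2(\mathbb R_+,\mathbb C^2)$, graded by $\mathrm{diag}(1,-1)$, and let $M$ act pointwise on $H\otimes\Xi$. The lift of [CPR] is
$$\hat D=\begin{pmatrix}0&-\partial_t+D\\ \partial_t+D&0\end{pmatrix},\qquad Q\xi_1(0)=0,\quad(1-Q)\xi_2(0)=0 .$$
The module in [CPR] and [AR] has one further summand, a copy of $\ker D$ that records values at infinity. Both $M$ and $\hat D$ act on it by zero, so we omit it.

Explicitly, $\hat D=\bigoplus_\lambda L_\lambda\otimes1$ on $\bigoplus_\lambda H\otimes\Xi_\lambda$, where
$$L_\lambda=\begin{pmatrix}0&-\partial_t+\lambda\\ \partial_t+\lambda&0\end{pmatrix}.$$
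The domain of $L_\lambda$ consists of the functions $u$ of Sobolev class $W^{1,2}$ with $u_1(0)=0$ if $\lambda\ge0$, and with $u_2(0)=0$ if $\lambda<0$. Each $L_\lambda$ is self-adjoint, so $\hat D$ is self-adjoint and regular. It defines a class $[\hat D]\in KK(M,A)$ by [CPR, §4]. Remark 1 below gives a direct check.

### Statement

Let $c_B\in KK^1(B,\Sigma B)$ be the class of the extension $0\to\Sigma B\to CB\to B\to0$. We take $\mathrm{Bott}=-c_O$, so that the boundary map of (2) is $-\mathrm{Bott}\circ\iota_*$, as in [AR]. Let
$$x=-[\hat D]\in KK(M,A)$$
be the class of the APS cycle with its grading reversed.

**Theorem.** *The class $[\hat D]$ is a $KK$-equivalence, and the following diagram commutes in $KK$:*
$$
\begin{array}{ccccccc}
O&\xrightarrow{\ \mathrm{Bott}\,[j]\ }&M&\xrightarrow{\ [\mathrm{ev}]\ }&A&\xrightarrow{\ [\iota]\ }&O\\[2pt]
\big\Vert&&\big\downarrow{\scriptstyle x}&&\big\Vert&&\big\Vert\\[2pt]
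O&\xrightarrow{\ \ [\mathrm{ext}]\ \ }&A&\xrightarrow{\ 1-[E]\ }&A&\xrightarrow{\ [\iota]\ }&O .
\end{array}
$$
*Hence, for every separable $B$, the product with $x$ and the identity maps give an isomorphism between the mapping cone sequence and Pimsner's sequence, both for $KK^*(B,\cdot)$ and for $KK^*(\cdot,B)$.*

The $K$-theory statement is the case $KK^*(\mathbb C,\cdot)$. Thus the theorem contains [AR, Theorem 6.2].

The sign only records the choice of grading, which that statement leaves implicit. The same sign appears in [AR, Theorem 5.1 and Lemma 6.1]. For $A=\mathbb C$ and $E=\mathbb C^2$, only one of the two gradings makes the middle square commute.

## 3. Standard facts

**(F1) Extensions** ([Ka, §7], [CuS], [Bl, §§17.6, 19.5]). A semisplit extension $0\to I\to B\to B/I\to0$ has a class $\nu\in KK^1(B/I,I)$, with the following properties.

* The product with $\nu$ is the boundary map of the six-term exact sequences. In particular, $\nu$ is invertible if $B$ is $KK$-contractible.
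* A morphism to a semisplit extension with class $\nu'$, given by $\varphi$ on ideals and $\psi$ on quotients, yields $\nu[\varphi]=[\psi]\nu'$.
* Let $(X,\phi,2P-1)$ be an odd Kasparov module with $P$ a projection. If $I=\mathcal K(PX)$ and the Busby invariant is $P\phi(\cdot)P$ modulo $I$, then this module represents $\nu\,[PX]$.

**(F2) Bott periodicity** ([Ka, §5], [Bl, §19.2]). The class $c_B$ is invertible. Graded commutativity of the external product gives
$$c_B\,\Sigma z=(-1)^n\,z\,c_{B'}\qquad(z\in KK^n(B,B')).$$
Let $d_B\in KK^1(\Sigma B,B)$ be the class of $(L^2(\mathbb R)\otimes B,\,-i\partial_t)$, where functions on $(0,\infty)$ are extended by zero. Then $d_B=-c_B^{-1}$.

To check this sign, note that $c_{\mathbb C}$ is represented by a function that decreases from $1$ to $-1$. With the convention of (F3), $c_{\mathbb C}d_{\mathbb C}$ is then the index of $\partial_t-t$ on $\mathbb R$, which is $-1$.

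**(F3) The Connes–Skandalis criterion** ([CoS, Appendix A], [Bl, §18.4]). Put
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.$$
Let $(X,G)$ and $(Y,G')$ be odd Kasparov modules for $(B_0,B_1)$ and $(B_1,B_2)$. Let $((X\otimes_{B_1}Y)\otimes\mathbb C^2,V)$ be an even Kasparov module for the induced action of $B_0$, graded by $\mathrm{diag}(1,-1)$. Assume that $G$, $G'$ and $V$ are self-adjoint. Then $V$ represents the product if the following hold.

* *Connection:* $V\theta_\xi-\theta_\xi\,G'\sigma_2$ is compact for all $\xi$ in a total subset of $X$. Here $\theta_\xi\eta=\xi\otimes\eta$.
* *Positivity:* $(G\sigma_1)V+V(G\sigma_1)\ge0$.

We also use the Baaj–Julg theorem [Bl, §17.11]: applying $\chi$ to an unbounded Kasparov module gives a Kasparov module.

**(F4) Pimsner's theorem** [Pi, Theorem 4.4 and Lemma 4.7]. The class $[\alpha]\in KK(A,\mathcal T)$ is invertible, and
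$$[k]=[F]\,(1-[E])\,[\alpha],$$
where $[F]\in KK(\mathcal K,A)$ is the Morita equivalence. These are the identifications that turn the exact sequence of (1) into Pimsner's sequence.

## 4. Proof of the theorem

### Step 1. An invertible class

Let $N=\{g\in C\mathcal T: g(0)\in\alpha(A)\}$. Since $\alpha(A)\cap\mathcal K=0$, the map $g\mapsto\pi\circ g$ from $N$ to $M$ has kernel $\Sigma\mathcal K$. By (3), $f\mapsto s\circ f$ is a completely positive contractive section. So we have a semisplit extension
$$0\to\Sigma\mathcal K\to N\to M\to0. \tag{4}$$
Let $\nu$ be its class. The algebra $N$ is the mapping cone of the $KK$-equivalence $\alpha$, so it is $KK$-contractible by the Puppe sequence [Bl, §19.4]. By (F1), the class
$$y=\nu\,\Sigma[F]\in KK^1(M,\Sigma A)$$
is invertible.

For $f\in M$, the function $t\mapsto[Q,\rho(f(t))]$ is norm continuous, has compact values, and vanishes at infinity. By (a) it also vanishes at $0$. Hence $(\Sigma\Xi,\rho,2Q-1)$ is an odd Kasparov $(M,\Sigma A)$-module. Its compression to $\Sigma F$ is the section $f\mapsto s\circ f$, so (F1) gives
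$$y=[\Sigma\Xi,\rho,2Q-1]. \tag{5}$$

### Step 2. The identity $[\hat D]=y\,d_A$

We apply (F3) to the cycle (5), the cycle defining $d_A$, and $V=\chi(\hat D)$. The modules and the actions of $M$ match under the unitary
$$\Sigma\Xi\otimes_{\Sigma A}\big(L^2(\mathbb R,\mathbb C^2)\otimes A\big)\cong H\otimes\Xi,\qquad (g\otimes\eta)\otimes(u\otimes a)\mapsto gu\otimes\eta a .$$

*Connection.* Let
$$L=-i\partial_t\,\sigma_2=\begin{pmatrix}0&-\partial_t\\ \partial_t&0\end{pmatrix}\quad\text{on } L^2(\mathbb R,\mathbb C^2),$$
so that $G'\sigma_2=\chi(L)\otimes1$. Take $\xi=g\otimes\eta$ with $g\in C_c^\infty(0,\infty)$ and $\eta\in\Xi_\lambda$. Then
$$V\theta_\xi-\theta_\xi(\chi(L)\otimes1)=\big(\chi(L_\lambda)\,g-g\,\chi(L)\big)\otimes|\eta\rangle ,$$
where $|\eta\rangle:A\to\Xi$ is the compact operator $a\mapsto\eta a$.

The first factor is also compact. Indeed, multiplication by a function in $C_c^\infty(0,\infty)$ maps each of $\operatorname{Dom}L_\lambda$ and $\operatorname{Dom}L$ into both, and the two differential expressions differ by the bounded term $\lambda\sigma_1$. With Rellich's lemma, this shows that $L_\lambda\oplus L$ is an unbounded Kasparov module for $(M_2(C_0(0,\infty)),\mathbb C)$. By Baaj–Julg, $\chi(L_\lambda)\oplus\chi(L)$ has compact commutator with $\left(\begin{smallmatrix}0&g\\0&0\end{smallmatrix}\right)$. The upper right entry of this commutator is the first factor.

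*Positivity.* On $H\otimes\Xi_\lambda$, the operator $(2Q-1)\sigma_1$ is $J\otimes 1$, where $J=\sigma_1$ if $\lambda\ge0$ and $J=-\sigma_1$ if $\lambda<0$. So it suffices to show that $\operatorname{Re}\langle Jv,\chi(L_\lambda)v\rangle\ge0$ for all $v\in H$.

For $u\in\operatorname{Dom}L_\lambda$, integration by parts gives
$$\operatorname{Re}\langle\sigma_1u,L_\lambda u\rangle=\lambda\|u\|^2+\tfrac12|u_2(0)|^2-\tfrac12|u_1(0)|^2 .$$
The APS condition removes exactly the boundary term with the wrong sign:
$$\operatorname{Re}\langle Ju,L_\lambda u\rangle=|\lambda|\,\|u\|^2+\tfrac12|u(0)|^2\ \ge\ 0. \tag{6}$$

We pass to $\chi(L_\lambda)$ by the method of Kucerovsky [Ku]. By the spectral theorem,
$$\chi(L_\lambda)v=\frac2\pi\int_0^\infty L_\lambda u_r\,dr,\qquad u_r=(1+r^2+L_\lambda^2)^{-1}v,$$
as an improper integral. Both $u_r$ and $w_r=L_\lambda u_r$ lie in $\operatorname{Dom}L_\lambda$, and $v=(1+r^2)u_r+L_\lambda w_r$. Applying (6) twice,
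$$\operatorname{Re}\langle Jv,L_\lambda u_r\rangle=(1+r^2)\operatorname{Re}\langle Ju_r,L_\lambda u_r\rangle+\operatorname{Re}\langle Jw_r,L_\lambda w_r\rangle\ge0 .$$
Integrating over $r$ proves positivity.

Thus $[\hat D]=y\,d_A$. Both factors are invertible, so **$[\hat D]$ is a $KK$-equivalence**. By (F2), the identity can be rewritten as
$$x\,c_A=y. \tag{7}$$

### Step 3. The squares commute

Restricting the cycle (5) to $\Sigma O$ gives $[j]\,y=\Sigma[\mathrm{ext}]$. By (7) and (F2),
$$\mathrm{Bott}\,[j]\,x\,c_A=-c_O\,\Sigma[\mathrm{ext}]=[\mathrm{ext}]\,c_A .$$
Cancelling $c_A$ gives the left square.

The inclusion $N\subset C\mathcal T$ is a morphism from (4) to $0\to\Sigma\mathcal T\to C\mathcal T\to\mathcal T\to0$. It is $\Sigma k$ on ideals and $\alpha\circ\mathrm{ev}$ on quotients. Using (F1), (F4), and then (7) with (F2), we get
$$[\mathrm{ev}]\,[\alpha]\,c_{\mathcal T}=\nu\,\Sigma[k]=y\;\Sigma\big((1-[E])[\alpha]\big)=x\,(1-[E])\,[\alpha]\,c_{\mathcal T}.$$
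Cancelling the invertible class $[\alpha]\,c_{\mathcal T}$ gives the middle square. The right square is trivial.

Applying $KK^*(B,\cdot)$ or $KK^*(\cdot,B)$ to the diagram gives the isomorphisms of exact sequences. ∎

## 5. Two questions of Arici and Rennie

Nothing in this section is needed for the theorem.

Let $C_\pi=\{(T,f)\in\mathcal T\oplus CO:\pi(T)=f(0)\}$. Define $\tilde\alpha:M\to C_\pi$ by $f\mapsto(\alpha(f(0)),f)$, and $\kappa:\mathcal K\to C_\pi$ by $T\mapsto(T,0)$. The class $[\kappa]$ is invertible [CuS]. Remark 4.1 of [AR] asks whether the APS cycle represents the abstract equivalence built from these maps. It does.

**Corollary.** *If $A$ is nuclear, as in* [AR], *then $x=[\tilde\alpha]\,[\kappa]^{-1}[F]$.*

*Proof.* Following [CuS], consider the extension
$$0\to\Sigma\mathcal K\to C\mathcal T\to C_\pi\to0,\qquad g\mapsto(g(0),\pi\circ g).$$
The algebra $\mathcal T$ is nuclear [Kat, Theorem 7.2], and hence so is $C_\pi$. By the Choi–Effros theorem the extension is semisplit. Let $\zeta$ be its class.

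By (F1), the inclusions of $N$ and of $C\mathcal K$ in $C\mathcal T$ give $\nu=[\tilde\alpha]\zeta$ and $c_{\mathcal K}=[\kappa]\zeta$. By (7) and (F2),
$$x\,c_A=[\tilde\alpha][\kappa]^{-1}c_{\mathcal K}\,\Sigma[F]=[\tilde\alpha][\kappa]^{-1}[F]\,c_A .$$
Now cancel $c_A$. ∎

Arici and Rennie also construct a class $[W]\in KK(A,M)$ with $[W][\hat D]=-1$ [AR, Lemma 6.1]. They ask whether $[\hat D][W]=-1$ holds in general. Given their lemma, the answer is yes, because $[\hat D]$ is invertible.

## 6. Remarks on the data

**Remark 1 ($\hat D$ is a cycle).** Inequality (6) also gives a quick proof of this fact from [CPR].

Consider the elements $g\otimes b$ with $g\in C_c^\infty[0,\infty)$ of two kinds. Either $b\in A$, or $g(0)=0$ and $\rho(b)$ preserves $\operatorname{Dom}D$ with bounded commutator. These elements span a dense $*$-subalgebra of $M$. They respect the boundary conditions, and their commutators with $\hat D$ are the bounded operators
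$$-ig'\sigma_2\otimes\rho(b)+g\sigma_1\otimes[D,\rho(b)].$$
If $P_\lambda$ is the projection onto $\Xi_\lambda$, then
$$(g\otimes\rho(b))(\hat D\pm i)^{-1}=\sum_\lambda g(L_\lambda\pm i)^{-1}\otimes\rho(b)P_\lambda .$$
Each term is compact, by Rellich's lemma and the locally compact resolvent of $D$. By (6), $\|L_\lambda u\|\ge|\lambda|\|u\|$, so the part of the sum with $|\lambda|\ge R$ has norm at most $\|g\|\|b\|/R$. Hence the sum is compact.

**Remark 2 (the cycle $D$ is a premise).** Both here and in [AR, Theorem 6.2], the unbounded representative must be read as given, because finite *right* index alone does not guarantee a locally compact resolvent.

For example, take $A=E=C[0,1]$ with the standard right module structure. Let $A$ act on the left through the tent map $t\mapsto1-|1-2t|$, and put
$${}_A(e|f)(t)=\tfrac12\big((e\bar f)(t/2)+(e\bar f)(1-t/2)\big).$$
All the right indices equal $1$, so both assumptions of [AR] hold. The summand of $\Xi$ spanned by the $S_e^*$ has inner product $(S_e^*|S_f^*)={}_A(e|f)$. Its fibres have dimension $2$ for $t<1$ and dimension $1$ at $t=1$, so its identity operator is not compact. Since $D$ is scalar on this summand, $D$ is not a Kasparov cycle. Our theorem applies whenever the $D$ of [AR] is one.
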